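\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\MP}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\smf}{{}^\smallfrown}
\newcommand{\leqW}{\leq_\mathrm{W}}
\newcommand{\nleqW}{\nleq_\mathrm{W}}
\newcommand{\equivW}{\equiv_\mathrm{W}}
\newcommand{\leqsW}{\leq_\mathrm{sW}}
\newcommand{\nleqsW}{\nleq_\mathrm{sW}}
\newcommand{\equivsW}{\equiv_\mathrm{sW}}
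\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\RD}{\mathsf{RD}}
\newcommand{\LAY}{\mathsf{LAY}}
\newcommand{\LIM}{\mathsf{LIM}}
\newcommand{\CN}{\mathrm{C}_{\mathbb N}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\LD}{\mathrm{LD}}

\title{Strong reducibility, layerwise computability, and randomness deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a universal Martin-L\"of test $\MP U$, let $\RD_{\MP U}$ be the function that maps a Martin-L\"of random sequence to its exact randomness deficiency. H\"olzl and Shafer showed that the Weihrauch degree of $\RD_{\MP U}$ is independent of $\MP U$ and asked whether its strong Weihrauch degree is too. We prove that it is, and we identify this degree as that of closed choice on $\mathbb N$ tagged with a random sequence. A universal test on an arbitrary computable probability space yields this same degree if and only if the measure has no atoms. We also determine exactly how layerwise computability depends on the test. Two universal tests have the same layerwise computable functions if and only if they have the same layerwise decidable sets, and a universal test gives the standard notion if and only if it effectively absorbs every Schnorr test.
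\end{abstract}

\maketitle

\section{Introduction}

H\"olzl and Shafer~\cite{HS} investigate how much of the theory of randomness deficiency survives when an optimal Martin-L\"of test is replaced by one that is merely universal. To a universal ML-test $\MP U$ they attach two problems, both of which take a random sequence $X$ as input. The problem $\LAY_{\MP U}$ asks for some $i$ with $X \notin \MP U_i$, and the problem $\RD_{\MP U}$ asks for the least such $i$, the randomness deficiency $\rd_{\MP U}(X)$. They prove that $\RD_{\MP V} \equivW \LAY_{\MP U}$ for all universal $\MP U$ and $\MP V$ \cite[Theorem~5.4]{HS}. Independently, Pauly, Fouch\'e, and Davie~\cite[Theorem~3.3]{PFD} prove that both problems are Weihrauch equivalent to $\CN \times d_\MLR$, that is, to closed choice on the natural numbers with a random sequence as an additional input.

These reductions force the deficiency of some sequence to be large and then go back to the original input to extract an exact answer. A strong reduction is not allowed the second step, and indeed $\RD_{\MP V} \nleqsW \LAY_{\MP U}$ \cite[Proposition~5.5]{HS}. H\"olzl and Shafer leave open whether $\RD_{\MP U} \equivsW \RD_{\MP V}$ for all universal $\MP U$ and $\MP V$ \cite[Question~5.6]{HS}. The following example shows that the ability to force large deficiencies is not enough for a positive answer.

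\begin{Example}\label{ex-cohesive}
Let $\MP U$ be a nested universal ML-test. Let $C = \{c_0 < c_1 < \cdots\}$ be the complement of a maximal c.e.\ set~\cite{Fr}, so that no c.e.\ set splits $C$ into two infinite parts. Put $\MP G_n = \MP U_{|C \cap [0,n]|}$. The numbers $|C \cap [0,n]|$ can be approximated from above, so the sets $\MP G_n$ are uniformly effectively open. They are nested, their measures tend to $0$, and their intersection is the set of non-random sequences. All that $\MP G$ lacks is the bound $\lambda(\MP G_n) \leq 2^{-n}$.

Define $\rd_{\MP G}$ and $\RD_{\MP G}$ as for a test. If $\rd_{\MP U}(X) = 0$, then $\rd_{\MP G}(X) = 0$, and if $\rd_{\MP U}(X) = d > 0$, then $\rd_{\MP G}(X) = c_{d-1} \geq d-1$. Thus $\LAY_{\MP U} \leqW \RD_{\MP G} \leqW \CN \times d_\MLR$, and so $\RD_{\MP G} \equivW \RD_{\MP U}$.

However, $\RD_{\MP U} \nleqsW \RD_{\MP G}$. Given $n$, we can find an $m$ with $\lambda(\MP U_n) > 2^{-m}$, and then $\rd_{\MP U}$ takes a value in $(n,m]$. Hence there is a computable set $S$ such that both $S$ and its complement contain infinitely many values of $\rd_{\MP U}$. A strong reduction would provide a partial computable $\psi$ such that every value of $\rd_{\MP U}$ is $\psi(c)$ for some $c \in C \cup \{0\}$. The c.e.\ set $\psi^{-1}(S)$ would then split $C$.\qed
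\end{Example}

In Section~\ref{sec-RD}, we show that the answer for genuine tests is nevertheless positive. Our main theorem gives
\[
\RD_{\MP U} \equivsW \CN \times d_\MLR
\]
for every universal ML-test $\MP U$, and in fact for every ML-test whose components are dense. This upgrades the classification of $\RD_{\MP U}$ in \cite{HS, PFD} to strong reducibility. The new ingredient is a way to confine a deficiency to a prescribed interval with high probability. In Section~\ref{sec-spaces}, we pass to arbitrary computable probability spaces and show that a universal test yields this same strong degree exactly when the measure has no atoms.

The other main subject of~\cite{HS} is the layerwise computability of Hoyrup and Rojas~\cite{HR1}. For an optimal test, the layerwise decidable sets are the effectively measurable sets. H\"olzl and Shafer construct one universal test for which this fails \cite[Theorem~4.1]{HS}. They also observe that every $\MP V$-layerwise computable function is $\MP W$-layerwise computable if some computable $g$ satisfies $\forall i(\MP V_{g(i)} \subseteq \MP W_i)$. In Section~\ref{sec-LWC}, we give a condition that is both necessary and sufficient, and we prove that the layerwise decidable sets of a test already determine its layerwise computable functions. In particular, the Hoyrup--Rojas theorem holds for a universal test $\MP W$ if and only if every Schnorr test $\MP S$ has a computable $g$ with $\forall i(\MP S_{g(i)} \subseteq \MP W_i)$. That Schnorr tests suffice to witness layerwise computability is known from Miyabe~\cite{Mi13} and from Bienvenu, Hoyrup, and Shen~\cite{BHS}. The harder part of our result is the necessity of the condition when only sets are considered.

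Finally, in Section~\ref{sec-tests}, we construct some tests. One gives the standard notion of layerwise computability although none of its components contains a component of an optimal test, so the sufficient condition from~\cite{HS} is not necessary. Others show that every countable partial order embeds into the notions of layerwise computability below any given one. We also show that exact layerwise computability, which depends on the universal test by \cite[Theorem~4.10]{HS}, varies even among optimal tests.

\section{Preliminaries}

\subsection{Computability theory and algorithmic randomness}
Our notation is that of~\cite{HS}, and numbered references to that paper are to its arXiv version. For background, see~\cite{DH}. We write $\lambda$ for Lebesgue measure on $2^\omega$ and $[\sigma]$ for the set of sequences extending the string $\sigma$. Clopen sets are coded by finite sets of strings, and $(\varphi_e)_{e \in \omega}$ lists the partial computable functions. An effectively open set $\MP U_i$ comes with a computable increasing sequence of clopen sets $\MP U_{i,s}$ whose union is $\MP U_i$. By compactness, a $\Pi^0_1$ class that misses a clopen set does so at some finite stage of its approximation, and two disjoint $\Pi^0_1$ classes can be effectively separated by a clopen set. Two sets \emph{agree on} $\MP K$ if they have the same intersection with $\MP K$.

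\begin{Definition}
A \emph{ML-test} is a sequence $\MP U = (\MP U_i)_{i \in \omega}$ of uniformly effectively open sets with $\lambda(\MP U_i) \leq 2^{-i}$. The set $\MLR$ of \emph{random} sequences consists of those $X$ that avoid $\bigcap_i \MP U_i$ for every ML-test $\MP U$. A ML-test $\MP U$ is
\begin{itemize}
\item \emph{nested} if $\MP U_{i+1} \subseteq \MP U_i$ for all $i$;
\item \emph{universal} if $\bigcap_i \MP U_i = 2^\omega \setminus \MLR$;
\item \emph{optimal} if every ML-test $\MP V$ has a $c$ with $\forall i(\MP V_{i+c} \subseteq \MP U_i)$;
\item \emph{dense} if every $\MP U_i$ is dense;
\item a \emph{Schnorr test} if the reals $\lambda(\MP U_i)$ are uniformly computable.
\end{itemize}
For $X \notin \bigcap_i \MP U_i$, let $\rd_{\MP U}(X) = \min\{i : X \notin \MP U_i\}$.
\end{Definition}

Nested optimal tests exist, and optimal tests are universal; see Miyabe~\cite{Mi12} for a comparison of the two notions. Universal tests are dense because no sequence $\sigma \smf 0^\omega$ is random. The \emph{nested version} of $\MP U$ is the test $(\bigcap_{j \leq i} \MP U_j)_{i \in \omega}$. It has the same deficiency function as $\MP U$, and it is universal or dense if $\MP U$ is.

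We use three standard facts. If $X$ is random, then so is $\sigma \smf X$. A random sequence belongs to only finitely many components of any ML-test. A non-empty $\Pi^0_1$ class of random sequences has positive measure.

\subsection{Layerwise computability}

\begin{Definition}[\cite{HR1, HS}]
Let $\MP W$ be a universal ML-test, and let $f \colon \MLR \to 2^\omega$.
\begin{itemize}
\item $f$ is \emph{$\MP W$-layerwise computable} if some Turing functional $\Phi$ satisfies $\Phi(\la X,i \ra) = f(X)$ whenever $X \notin \MP W_i$.
\item $f$ is \emph{exactly $\MP W$-layerwise computable} if some $\Phi$ satisfies $\Phi(\la X, \rd_{\MP W}(X) \ra) = f(X)$ for all $X \in \MLR$.
\item A set $\MP A \subseteq 2^\omega$ is \emph{$\MP W$-layerwise decidable} if its characteristic function $\chi_{\MP A}$, restricted to $\MLR$, is $\MP W$-layerwise computable.
\end{itemize}
Let $\LC(\MP W)$ be the class of $\MP W$-layerwise computable functions, and let $\LD(\MP W)$ be the class of $\MP W$-layerwise decidable sets.
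\end{Definition}

If $\MP U$ is optimal, then $\LC(\MP W) \subseteq \LC(\MP U)$ for every universal $\MP W$. We call $\LC(\MP U)$ the \emph{standard} class. A set $\MP A$ is \emph{effectively $\lambda$-measurable} if there are uniformly effectively open sets $\MP O_i \supseteq \MP A$ and $\MP O_i' \supseteq 2^\omega \setminus \MP A$ with $\lambda(\MP O_i \cap \MP O_i') \leq 2^{-i}$.

\begin{Theorem}[Hoyrup and Rojas~\cite{HR1}]\label{thm-HR}
For an optimal ML-test $\MP U$, the members of $\LD(\MP U)$ are exactly the effectively $\lambda$-measurable sets.
\end{Theorem}

The following normal form is routine; compare \cite[Proposition~2]{BHS}.

\begin{Lemma}\label{lem-normal}
Let $\MP W$ be a universal ML-test, and let $\MP K_i = 2^\omega \setminus \MP W_i$. Then $f \in \LC(\MP W)$ if and only if there is a computable family of clopen sets $\MP B_{i,n}$ such that $f(X)(n) = \chi_{\MP B_{i,n}}(X)$ for all $X \in \MP K_i$. Likewise, $\MP A \in \LD(\MP W)$ if and only if there is a computable sequence of clopen sets $\MP B_i$ such that $\MP A$ and $\MP B_i$ agree on $\MP K_i$. Both classes are unchanged if $\MP W$ is replaced by its nested version.
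\end{Lemma}

\begin{proof}
If $f \in \LC(\MP W)$, then the sets $\{X \in \MP K_i : f(X)(n) = b\}$ are $\Pi^0_1$ uniformly in $i$, $n$, and $b < 2$. Hence so are the sets $\{X \in \MP K_0 \cup \dots \cup \MP K_i : f(X)(n) = b\}$. Separating the set for $b=1$ from the set for $b=0$ gives a clopen $\MP B_{i,n}$ that is correct on all of $\MP K_0 \cup \dots \cup \MP K_i$. The remaining implications are immediate.
\end{proof}

\subsection{The Weihrauch degrees}
A \emph{problem} is a multi-valued partial function between represented spaces. For problems $f$ and $g$, we write $f \leqW g$ if there are Turing functionals $\Phi$ and $\Psi$ with the following property. If $q$ names an instance of $f$, then $\Phi(q)$ names an instance of $g$, and for every name $r$ of a solution to that instance, $\Psi(\la q,r \ra)$ names a solution to the original instance. We write $f \leqsW g$ if $\Psi$ can be chosen to use only $r$. The product $f \times g$ takes an instance of each problem and asks for a solution to each.

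\begin{Definition}{\ }
\begin{itemize}
\item For a ML-test $\MP U$, the problems $\RD_{\MP U}$ and $\LAY_{\MP U}$ have domain $\MLR$ and are given by $\RD_{\MP U}(X) = \rd_{\MP U}(X)$ and $\LAY_{\MP U}(X) = \{i : X \notin \MP U_i\}$.
\item $\CN$ asks for an element of a non-empty subset of $\omega$, given an enumeration of its complement.
\item $d_\MLR$ is the constant function $0$ with domain $\MLR$.
\item $\LIM$ maps a pair $(p,X)$, where $p \in \omega^\omega$ is eventually constant and $X \in \MLR$, to $\lim_s p(s)$.
\end{itemize}
\end{Definition}

For universal $\MP U$, the strong degree of $\LAY_{\MP U}$ is independent of $\MP U$ \cite[Proposition~5.2]{HS}, and we write $\LAY$. The next lemma is a tagged form of the known equivalence between $\CN$ and the limit operation on $\omega$ (see~\cite{BGM}).

\begin{Lemma}\label{lem-LIM}
$\LIM \equivsW \CN \times d_\MLR$.
\end{Lemma}

\begin{proof}
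In both directions the random sequence is passed along. Given an instance of $\CN$, let $p(s)$ be the least number not enumerated by stage $s$. Then $\lim_s p(s)$ is a solution. Given an eventually constant $p$, enumerate the complement of the non-empty set $\{\la v,t \ra : (\forall s \geq t)(p(s) = v)\}$. The first coordinate of any member of this set is $\lim_s p(s)$.
\end{proof}

\section{Randomness deficiency and the strong Weihrauch degrees}\label{sec-RD}

We cannot hope to produce a sequence with a prescribed deficiency, as most numbers may fail to be deficiencies at all. We aim for an interval instead. Density gives a prefix that pushes the deficiency past the left endpoint. The measure bound then makes it unlikely that a random continuation pushes it past the right endpoint.

\begin{Lemma}\label{lem-interval}
Let $\MP U$ be a dense ML-test. There are a computable sequence $n_0 < n_1 < \cdots$, a computable family of strings $\tau_{\sigma,k} \succ \sigma$ defined for $|\sigma| \leq k$, and a ML-test $\MP E$ such that
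\[
n_k < \rd_{\MP U}(\tau_{\sigma,k} \smf X) \leq n_{k+1}
\]
whenever $|\sigma| \leq k$ and $X \notin \MP E_k$.
\end{Lemma}

\begin{proof}
We may assume that $\MP U$ is nested. Let $n_0 = 0$, and suppose that $n_k$ is defined. For each $\sigma$ with $|\sigma| \leq k$, search for a proper extension $\tau_{\sigma,k}$ of $\sigma$ with $[\tau_{\sigma,k}] \subseteq \MP U_{n_k}$. The search ends because $\MP U_{n_k}$ is dense and open. Choose $n_{k+1} > n_k$ so that $n_{k+1} \geq |\tau_{\sigma,k}| + 2k + 1$ for all of these $\sigma$, and let
\[
\MP E_k = \{X : \exists \sigma\, (|\sigma| \leq k \wedge \tau_{\sigma,k} \smf X \in \MP U_{n_{k+1}})\}.
\]
These sets are uniformly effectively open. There are fewer than $2^{k+1}$ strings of length at most $k$, so
\[
\lambda(\MP E_k) \leq \sum_{|\sigma| \leq k} 2^{|\tau_{\sigma,k}|} \lambda(\MP U_{n_{k+1}}) \leq 2^{k+1} \cdot 2^{-2k-1} = 2^{-k}.
\]
If $X \notin \MP E_k$, then $\tau_{\sigma,k} \smf X \in \MP U_{n_k} \setminus \MP U_{n_{k+1}}$, which gives the inequalities.
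\end{proof}

\begin{Theorem}\label{thm-main}
If $\MP U$ is a dense ML-test, then $\RD_{\MP U} \equivsW \CN \times d_\MLR$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem-LIM}, it suffices to show that $\RD_{\MP U} \equivsW \LIM$. Given $X \in \MLR$, let $p(s)$ be the least $i \leq s$ with $X \notin \MP U_{i,s}$, or $s$ if there is none. Then $p$ converges to $\rd_{\MP U}(X)$, so $X \mapsto (p,X)$ witnesses $\RD_{\MP U} \leqsW \LIM$.

For the converse, take $n_k$, $\tau_{\sigma,k}$, and $\MP E$ from Lemma~\ref{lem-interval}. Let $\pi(\la a,b \ra) = a$, so that $\pi$ takes every value infinitely often. On input $r$ with $n_k < r \leq n_{k+1}$, the functional $\Psi$ outputs $\pi(k)$.

The functional $\Phi$ uses the device, from \cite[Proposition~5.2]{HS} and \cite[Theorem~3.3]{PFD}, of copying a random sequence and restarting when necessary. On input $(p,X)$, it works in phases, each of which has an index $k$. At stage $s$, let $\sigma$ be the output produced so far.
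\begin{itemize}
\item Suppose that $s = 0$, or that the current index $k$ satisfies $\pi(k) \neq p(s)$ or $X \in \MP E_{k,s}$. Then begin a new phase. Its index is the least $k' \geq |\sigma|$ that exceeds all earlier indices and satisfies $\pi(k') = p(s)$. Extend the output to $\tau_{\sigma,k'}$.
\item Otherwise, append to the output the first bit of $X$ that has not yet been copied during the current phase.
\end{itemize}
The output grows at every stage, so $\Phi(p,X) \in 2^\omega$.

Now let $(p,X)$ be an instance of $\LIM$. As $X$ is random, there is a $k_0$ such that $X \notin \MP E_k$ for all $k \geq k_0$. A phase that begins after $p$ has reached its limit and has index at least $k_0$ never ends. The indices increase, so there is a last phase. Let $k$ be its index, and let $\sigma$ be the output produced before it. Since this phase does not end, $\pi(k) = \lim_s p(s)$ and $X \notin \MP E_k$. Moreover, $\Phi(p,X) = \tau_{\sigma,k} \smf X$, which is random. By Lemma~\ref{lem-interval}, its deficiency lies in $(n_k, n_{k+1}]$. Therefore $\Psi(\rd_{\MP U}(\Phi(p,X))) = \pi(k) = \lim_s p(s)$.
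\end{proof}

As universal tests are dense, we obtain the answer to \cite[Question~5.6]{HS}.

\begin{Corollary}\label{cor-question}
$\RD_{\MP U} \equivsW \RD_{\MP V}$ for all universal ML-tests $\MP U$ and $\MP V$.\qed
\end{Corollary}

The proof computes the two reductions from indices for $\MP U$ and $\MP V$. From now on we write $\RD$ for the common strong degree. The next corollary says that, for problems whose solutions are numbers, access to the exact deficiency fully compensates for losing access to the input.

\begin{Corollary}\label{cor-cone}
Let $f$ be a problem with values in $\omega$. Then $f \leqW \LAY$ if and only if $f \leqsW \RD$. In particular, $\RD \times \RD \equivsW \RD$.
\end{Corollary}

\begin{proof}
If $f \leqsW \RD$, then $f \leqW \LAY$ by \cite[Theorem~5.4]{HS}. Conversely, let $\Phi$ and $\Psi$ witness $f \leqW \LAY_{\MP U}$ for a universal $\MP U$, and let $q$ name an instance of $f$. From $q$ we compute the random sequence $\Phi(q)$ and a sequence $(r_s)_{s \in \omega}$ converging to $\rd_{\MP U}(\Phi(q))$. Let $p(s)$ be the number that $\Psi(\la q, r_s \ra)$ produces within $s$ steps, or $0$ if it produces none. Then $p$ converges to a solution. Thus $q \mapsto (p, \Phi(q))$ witnesses $f \leqsW \LIM$, and $\LIM \equivsW \RD$.

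For the last statement, code pairs of numbers by numbers and use that $\RD \times \RD \leqW \LAY$ \cite[Theorem~5.4 and Proposition~5.7]{HS}. The reduction $\RD \leqsW \RD \times \RD$ is trivial.
\end{proof}

\section{Randomness deficiency in computable probability spaces}\label{sec-spaces}

Hoyrup and Rojas work in a general \emph{computable probability space} $(M,\mu)$. Here $M$ is a complete metric space with a dense sequence of points whose distances are uniformly computable. The \emph{ideal balls} are the open balls of rational radius around these points, and $\mu$ is a Borel probability measure for which the measures of finite unions of ideal balls are uniformly left-c.e. Tests, universality, the set $\MLR_\mu$ of random points, and the problem $\RD_{\MP U} \colon \MLR_\mu \to \omega$ are defined as before, with points given by fast Cauchy sequences.

G\'acs, Hoyrup, and Rojas~\cite{GHR} prove that every computable probability space without atoms is isomorphic to the unit interval, and hence to $(2^\omega, \lambda)$. By \cite[Proposition~6.2.1 and Corollary~6.2.1]{HR2}, isomorphisms restrict to computable bijections between the random points. We use these results in the following form.

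\begin{Theorem}[\cite{GHR, HR2}]\label{thm-iso}
If $(M,\mu)$ is a computable probability space without atoms, then there is a measure-preserving bijection $F \colon \MLR \to \MLR_\mu$ such that $F$ and $F^{-1}$ are computable.
\end{Theorem}

The test obtained by pulling back a universal test along $F$ need not be universal, because $F$ says nothing about non-random points. This is the reason for proving Theorem~\ref{thm-main} for dense tests.

\begin{Theorem}\label{thm-spaces}
Let $\MP U$ be a universal ML-test on a computable probability space $(M,\mu)$. If $\mu$ has no atoms, then $\RD_{\MP U} \equivsW \RD$. If $\mu$ has an atom, then $\RD_{\MP U} \nleqW \RD$.
\end{Theorem}

\begin{proof}
Suppose first that $\mu$ has no atoms, and take $F$ from Theorem~\ref{thm-iso}. As $F$ is computable, there are uniformly effectively open sets $\MP V_i \subseteq 2^\omega$ with $\MP V_i \cap \MLR = F^{-1}(\MP U_i)$. Then $\lambda(\MP V_i) = \mu(\MP U_i)$, so $\MP V$ is a ML-test, and $\rd_{\MP V} = \rd_{\MP U} \circ F$ on $\MLR$. Hence $F$ and $F^{-1}$ witness $\RD_{\MP V} \equivsW \RD_{\MP U}$. By Theorem~\ref{thm-main}, it remains to show that $\MP V$ is dense.

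Fix $\sigma$ and $i$. As $F^{-1}$ is continuous, there is an open $\MP O \subseteq M$ such that $\MP O \cap \MLR_\mu = F([\sigma] \cap \MLR)$, and $\mu(\MP O) = 2^{-|\sigma|} > 0$. Choose an ideal ball of positive measure whose closure lies in $\MP O$. Given an ideal ball $B(a,r)$ of positive measure, we can effectively find an ideal ball $B(a',r')$ of positive measure with $r' < r/2$ and $d(a,a') + r' < r$. Indeed, these conditions are c.e., and they hold of all sufficiently small ideal balls containing a given point of $B(a,r)$ in the support of $\mu$. Iterating and using completeness, we obtain a computable point $x \in \MP O$ all of whose neighbourhoods have positive measure.

The measures of the closed balls of radius $2^{-n}$ around $x$ are uniformly right-c.e.\ and tend to $\mu(\{x\}) = 0$. Thus $x$ is not random, and so $x \in \MP U_i$. It follows that $\MP O \cap \MP U_i$ has positive measure and therefore contains a random point $y$. Then $F^{-1}(y) \in [\sigma] \cap \MP V_i$, as required.

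Now suppose that $x$ is an atom. Then $x$ is random. It is also computable, by the following standard argument. Choose an ideal ball $B \ni x$ and a rational $q$ with $\mu(B)/2 < q < \mu(\{x\})$. An ideal ball $B'$ contains $x$ if and only if $\mu(B \cap B') > q$, and this condition is c.e. Hence $\RD_{\MP U}$ has a computable instance. No Turing functional maps a computable name to an element of $\MLR$, so $\RD_{\MP U} \nleqW \RD$.
\end{proof}

\begin{Remark}\label{rmk-atoms}
For a measure with atoms, even the ordinary Weihrauch degree of $\RD_{\MP U}$ can depend on the universal test. On $2^\omega$, give mass $1/2$ to $0^\omega$ and mass $2^{-n-2}$ to each $0^n10^\omega$. The non-random sequences form the effectively open null set $\MP N$ of sequences with at least two $1$'s. The tests
\[
\MP U_i = \MP N \qquad \text{and} \qquad \MP V_i = \MP N \cup \bigcup\{[0^n1] : n > i \wedge n \in \emptyset'\}
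\]
are both universal. The function $\RD_{\MP U}$ is constant. The function $\RD_{\MP V}$ is not computable, because for $n > 0$ we have $\rd_{\MP V}(0^n10^\omega) > 0$ exactly when $n \in \emptyset'$.
\end{Remark}

\section{How layerwise computability depends on the ML-test}\label{sec-LWC}

We return to $(2^\omega, \lambda)$. Layerwise computability with respect to a test turns out to depend only on how the test treats computable sequences of clopen sets.

\begin{Definition}
Let $\MP C = (\MP C_m)_{m \in \omega}$ be a computable sequence of clopen sets, and let $\MP V$ and $\MP W$ be ML-tests.
\begin{itemize}
\item $\MP C$ is \emph{inside} $\MP V$ if $\MP C_m \subseteq \MP V_0 \cap \dots \cap \MP V_m$ for all $m$.
\item $\MP W$ \emph{absorbs} $\MP C$ if there is a computable $g$ such that $\MP C_m \subseteq \MP W_i$ whenever $m \geq g(i)$.
\end{itemize}
\end{Definition}

Neither notion is affected by passing to the nested versions of the tests. The main work is in the following lemma.

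\begin{Lemma}\label{lem-absorb}
Let $\MP V$ and $\MP W$ be universal ML-tests with $\LD(\MP V) \subseteq \LD(\MP W)$. Then $\MP W$ absorbs every $\MP C$ inside $\MP V$.
\end{Lemma}

\begin{proof}
As in \cite[Theorem~4.1]{HS}, the idea is to change a set on small pieces so as to contradict potential decision procedures. Here, however, the test and the pieces $\MP C_m$ are given to us, and different procedures may demand opposite changes on the same piece. We show that the resulting conflicts are confined to a compact set. We then repeat the construction for each tail of $\MP C$ and finish by compactness.

By Lemma~\ref{lem-normal}, we may assume that $\MP V$ and $\MP W$ are nested. Write $\MP K_i = 2^\omega \setminus \MP W_i$ and $\MP K_{i,s} = 2^\omega \setminus \MP W_{i,s}$, and let $\MP O_N = \bigcup_{m \geq N} \MP C_m$. As $\MP O_N \subseteq \MP V_N$, no random sequence belongs to every $\MP O_N$.

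Outside $\MP V_j$, the set $\MP O_N$ agrees with the clopen set $\bigcup_{N \leq m < j} \MP C_m$. Hence $\MP O_N \in \LD(\MP V) \subseteq \LD(\MP W)$, and so $\MP O_N \cap \MP K_i$ is compact. For fixed $i$, these compact sets decrease with $N$ and have empty intersection, so one of them is empty. That is,
\begin{equation}\label{eq-finite}
\text{each $\MP K_i$ meets only finitely many of the sets $\MP C_m$.}
\end{equation}
What is missing is a computable bound. Call a clopen set $\MP R$ \emph{good} if $\MP W$ absorbs $(\MP C_m \cap \MP R)_{m \in \omega}$. A finite union of good sets is good.

\begin{Claim}
For every $N$, there is a compact set $\MP P_N \subseteq \MLR \cap \MP O_N$ such that every clopen set disjoint from $\MP P_N$ is good.
\end{Claim}

The claim implies the lemma. Indeed, $\bigcap_N \MP P_N = \emptyset$, so every point of $2^\omega$ has a good clopen neighbourhood. By compactness, $2^\omega$ is good.

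To prove the claim, fix $N$. Goodness does not depend on finitely many of the $\MP C_m$, so we may assume that $\MP C_m = \emptyset$ for $m < N$. Let $\MP B_{e,i}$ be the clopen set coded by $\varphi_e(i)$, if this computation converges. We compute clopen sets $\MP A_0 = \emptyset, \MP A_1, \MP A_2, \dots$ as follows.

Suppose that $\MP A_0, \dots, \MP A_m$ are defined. Say that a pair $(e,i)$ is \emph{certified at stage $m$} if $e \leq m$ and there is a $t$ with $i \leq t \leq m$ such that, for every $j \leq i$, the computation $\varphi_e(j)$ converges within $m$ steps and $\MP B_{e,j}$ agrees with $\MP A_t$ on $\MP K_{j,m}$. This condition is decidable, and only finitely many pairs satisfy it. If $(e,i)$ is certified at some stage, then every $(e,j)$ with $j \leq i$ is certified at that stage and at all later stages.

Outside $\MP C_m$, let $\MP A_{m+1}$ agree with $\MP A_m$. For $X \in \MP C_m$, look for the lexicographically least pair $(e,i)$ that is certified at stage $m$ and satisfies $X \in \MP K_{i,m}$. If there is one, we say that it \emph{acts on $X$}, and we declare
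\[
X \in \MP A_{m+1} \iff X \notin \MP B_{e,i}.
\]
If there is none, put $X$ in $\MP A_{m+1}$ just in case $X \in \MP A_m$. Only finitely many clopen sets are involved, so this effectively defines a clopen set $\MP A_{m+1}$.

Let $\MP A$ be the set of those $X$ that belong to almost all $\MP A_m$. Outside $\MP V_j$, no change occurs at any stage $m \geq j$, so there $\MP A$ agrees with $\MP A_j$. Hence $\MP A \in \LD(\MP V) \subseteq \LD(\MP W)$.

Call $e$ \emph{correct} if, for every $i$, the set $\MP B_{e,i}$ is defined and agrees with $\MP A$ on $\MP K_i$. By Lemma~\ref{lem-normal}, a correct $e$ exists. We check that $e$ is correct if and only if every pair $(e,i)$ is eventually certified. Suppose that $e$ is correct, and fix $i$. By~\eqref{eq-finite}, there is a $t \geq i$ such that $\MP A_t$ agrees with $\MP A$ on $\MP K_i$. For each $j \leq i$, the set $\MP B_{e,j}$ then agrees with $\MP A_t$ on $\MP K_j$, and hence on $\MP K_{j,m}$ for large $m$. So $(e,i)$ is eventually certified. Conversely, suppose that every $(e,i)$ is eventually certified. Then each $\MP B_{e,j}$ agrees on $\MP K_j$ with $\MP A_t$ for arbitrarily large $t$, and therefore with $\MP A$.

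Let $e$ be the least correct index, and let $I$ be the set of pairs $(e',j)$ with $e' < e$ that are ever certified. By the previous paragraph, $I$ is finite. Choose $i^*$ with $j \leq i^*$ for all $(e',j) \in I$, and put
\[
\MP P_N = \MP K_{i^*} \cap \MP O_N.
\]
We saw above that this set is compact, and it is contained in $\MLR$.

Let $\MP R$ be a clopen set disjoint from $\MP P_N$. Fix $i \geq i^*$, and let $I_i = I \cup \{(e,j) : j \leq i\}$. We show that
\begin{equation}\label{eq-agree}
\text{for every $(e',j) \in I_i$, the sets $\MP B_{e',j}$ and $\MP B_{e,i}$ agree on $\MP R \cap \MP K_j$.}
\end{equation}
As $\MP K_j \subseteq \MP K_i$, the set $\MP B_{e,i}$ agrees with $\MP A$ on $\MP K_j$. If $e' = e$, then so does $\MP B_{e',j}$. If $e' < e$, then $\MP B_{e',j}$ agrees on $\MP K_j$ with some $\MP A_t$, because $(e',j)$ is certified. Moreover, $\MP R \cap \MP K_j \subseteq \MP R \cap \MP K_{i^*}$ meets no $\MP C_m$, so $\MP A_t$ and $\MP A$ agree on $\MP R \cap \MP K_j$. This proves~\eqref{eq-agree}.

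Using $e$, $I$, and $\MP R$ as finite parameters, we can therefore compute from $i$ a stage $g(i)$ at which $(e,i)$ is certified and such that, for every $(e',j) \in I_i$, the sets $\MP B_{e',j}$ and $\MP B_{e,i}$ agree on $\MP R \cap \MP K_{j,g(i)}$.

Suppose for a contradiction that $X \in \MP R \cap \MP K_i \cap \MP C_m$ for some $m \geq g(i)$. By~\eqref{eq-finite}, we may take $m$ to be the largest number with $X \in \MP C_m$. At stage $m$, the pair $(e,i)$ is certified and $X \in \MP K_{i,m}$. So some pair $(e',j)$ that is lexicographically at most $(e,i)$ acts on $X$. This pair belongs to $I_i$, and $X \in \MP K_{j,m} \subseteq \MP K_{j,g(i)}$. Hence
\[
X \in \MP A \iff X \in \MP A_{m+1} \iff X \notin \MP B_{e',j} \iff X \notin \MP B_{e,i}.
\]
As $X \in \MP K_i$, this contradicts the correctness of $e$. Thus $\MP C_m \cap \MP R \subseteq \MP W_i$ for all $m \geq g(i)$. For $i < i^*$, the bound $g(i^*)$ works because $\MP W$ is nested. So $\MP R$ is good, which proves the claim and the lemma.
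\end{proof}

\begin{Theorem}\label{thm-criterion}
For universal ML-tests $\MP V$ and $\MP W$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\LC(\MP V) \subseteq \LC(\MP W)$.
\item $\LD(\MP V) \subseteq \LD(\MP W)$.
\item $\MP W$ absorbs every computable sequence of clopen sets inside $\MP V$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem-absorb}. Assume (iii), with $\MP V$ nested. Let $f \in \LC(\MP V)$, and take clopen sets $\MP B_{m,n}$ for $f$ and $\MP V$ as in Lemma~\ref{lem-normal}. Put
\[
\MP C_m = \bigcup_{n \leq m} (\MP B_{m,n} \mathbin{\triangle} \MP B_{m+1,n}).
\]
Both $\MP B_{m,n}$ and $\MP B_{m+1,n}$ give the $n$th bit of $f$ outside $\MP V_m$, so $\MP C$ is inside $\MP V$. Let $g$ witness that $\MP W$ absorbs $\MP C$. If $X \notin \MP W_i$, then $\chi_{\MP B_{m,n}}(X)$ is the same for all $m \geq \max(g(i), n)$. This value is $f(X)(n)$, because $X$ is random and hence outside $\MP V_m$ for large $m$. Thus $f \in \LC(\MP W)$.
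\end{proof}

Taking $\MP V$ to be optimal, we find exactly which universal tests may be used in Theorem~\ref{thm-HR}.

\begin{Theorem}\label{thm-standard}
For a universal ML-test $\MP W$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every effectively $\lambda$-measurable set is $\MP W$-layerwise decidable.
\item $\LC(\MP W)$ is the standard class.
\item $\MP W$ absorbs every computable sequence of clopen sets $\MP C_m$ with $\lambda(\MP C_m) \leq 2^{-m}$.
\item For every Schnorr test $\MP S$, there is a computable $g$ such that $\forall i(\MP S_{g(i)} \subseteq \MP W_i)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix a nested optimal test $\MP U$. Every sequence inside $\MP U$ is as in (iii). Conversely, if $\MP C$ is as in (iii), then $(\MP C_{m+c})_{m \in \omega}$ is inside $\MP U$ for some $c$. So (i), (ii), and (iii) are equivalent by Theorems~\ref{thm-HR} and~\ref{thm-criterion}.

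Assume (iv), and let $\MP C$ be as in (iii). Then $\MP S_n = \bigcup_{m > n} \MP C_m$ is a Schnorr test, and applying (iv) to it shows that $\MP W$ absorbs $\MP C$.

Assume (iii), and let $\MP S$ be a Schnorr test. As the measures of its components are computable, we can compute clopen sets $\emptyset = \MP T_{n,n} \subseteq \MP T_{n,n+1} \subseteq \cdots$ with union $\MP S_{2n+2}$ such that $\lambda(\MP S_{2n+2} \setminus \MP T_{n,m}) \leq 2^{-2m-2}$ for all $m \geq n$. Let $\MP C_m = \bigcup_{n \leq m} (\MP T_{n,m+1} \setminus \MP T_{n,m})$. Then $\lambda(\MP C_m) \leq (m+1)2^{-2m-2} \leq 2^{-m}$, and $\MP S_{2n+2} \subseteq \bigcup_{m \geq n} \MP C_m$. If $g$ witnesses that $\MP W$ absorbs $\MP C$, then $\MP S_{2g(i)+2} \subseteq \MP W_i$ for all $i$.
\end{proof}

\section{Standard and non-standard universal ML-tests}\label{sec-tests}

If $\MP V$ is a universal ML-test and $\MP K \subseteq \MLR$ is a $\Pi^0_1$ class, then $(\MP V_i \setminus \MP K)_{i \in \omega}$ is again a universal ML-test. We build such classes with the following lemma, which abstracts the construction in \cite[Lemma~3.1]{HS}.

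\begin{Lemma}\label{lem-hold}
Let $\MP G \supseteq 2^\omega \setminus \MLR$ be the union of a computable increasing sequence of clopen sets $\MP G_s$. Let $\MP Q_s \subseteq \MLR \setminus \MP G_s$ be uniformly $\Pi^0_1$ classes. Then $\MP K = (2^\omega \setminus \MP G) \cup \bigcup_s \MP Q_s$ is a $\Pi^0_1$ subclass of $\MLR$.
\end{Lemma}

\begin{proof}
For $t \geq s$, the class $\MP Q_t$ is disjoint from $\MP G_s$. Hence $X \notin \MP K$ if and only if there is an $s$ such that $X \in \MP G_s$ and $X \notin \MP Q_t$ for all $t < s$. This condition is $\Sigma^0_1$.
\end{proof}

First we show that the Schnorr tests in Theorem~\ref{thm-standard}(iv) cannot be replaced by ML-tests, even if $g$ is allowed to be non-computable.

\begin{Theorem}\label{thm-far}
There is a universal ML-test $\MP W$ such that $\LC(\MP W)$ is the standard class, but $\MP U_j \nsubseteq \MP W_i$ for every optimal ML-test $\MP U$ and all $i$ and $j$.
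\end{Theorem}

\begin{proof}
Fix a nested optimal test $\MP Y$. If $m \geq e+5$ and $\varphi_e(m)$ converges to a code for a clopen set of measure at most $2^{-m}$, call this set a \emph{block of level $m$}, indexed by $(e,m)$. It \emph{appears} at the least stage $s \geq m$ by which the computation has converged. There are at most $m$ blocks of level $m$. The union $\MP O$ of all blocks has measure at most $\sum_e 2^{-e-4} = 1/8$. Let $\MP G = \MP O \cup \MP Y_2$, and let $\MP G_s$ be the union of $\MP Y_{2,s}$ and the blocks that have appeared by stage $s$. Then $\lambda(\MP G_s) < 1/2$.

For $6 \leq n \leq s$, define a clopen set $\MP R_{n,s}$ as follows. If $s = n$, or if a block of level at most $2n$ appears at stage $s$, effectively choose $\MP R_{n,s}$ of measure $2^{-n}$ and disjoint from $\MP G_s$. Otherwise let $\MP R_{n,s} = \emptyset$. Apply Lemma~\ref{lem-hold} to
\[
\MP Q_s = \bigcup_{6 \leq n \leq s} \MP R_{n,s} \setminus (\MP O \cup \MP Y_{n+2})
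\]
to obtain $\MP K$, and let $\MP W_i = \MP Y_i \setminus \MP K$. Note that $\MP K \cap \MP O = \emptyset$.

Let $\MP C$ be a computable sequence of clopen sets with $\lambda(\MP C_m) \leq 2^{-m}$. Let $e$ be an index for $\MP C$, and let $c$ satisfy $\forall i(\MP C_{i+c} \subseteq \MP Y_i)$. For $m \geq i+c+e+5$, we have $\MP C_m \subseteq \MP Y_i \cap \MP O \subseteq \MP W_i$. So $\LC(\MP W)$ is standard by Theorem~\ref{thm-standard}.

For $n \geq 6$, let $\MP T_n = \bigcup_{s \geq n} \MP R_{n,s}$. At most $4n^2+1$ of the sets $\MP R_{n,s}$ are non-empty, so $\lambda(\MP T_n) \leq (4n^2+1)2^{-n}$, and $(\MP T_{2j+20})_{j \in \omega}$ is a ML-test. The last non-empty $\MP R_{n,s}$ is disjoint from all blocks of level at most $2n$. The other blocks have total measure at most
\[
\sum_{m > 2n} m2^{-m} = (2n+2)2^{-2n} \leq 2^{-n-2}.
\]
As also $\lambda(\MP Y_{n+2}) \leq 2^{-n-2}$, this $\MP R_{n,s}$ is not covered by $\MP O \cup \MP Y_{n+2}$. Hence every $\MP T_n$ meets $\MP K$. Every component of an optimal test contains some $\MP T_n$ and therefore meets $\MP K$, whereas no $\MP W_i$ meets $\MP K$.
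\end{proof}

Next we show that the dependence found in \cite[Corollary~4.2]{HS} occurs below every test, and that it is as rich as a countable family of classes allows.

\begin{Theorem}\label{thm-embed}
Let $\MP V$ be a universal ML-test. To each computable $S \subseteq \omega$ one can assign a universal ML-test $\MP W^S$ with $\LD(\MP W^S) \subseteq \LD(\MP V)$ in such a way that
\[
\LD(\MP W^S) \subseteq \LD(\MP W^T) \iff S \setminus T \text{ is finite}.
\]
The same holds with $\LC$ in place of $\LD$.
\end{Theorem}

\begin{proof}
Assume that $\MP V$ is nested. Compute strings $\sigma_s$ with $|\sigma_s| \geq s+2$ such that $[\sigma_s] \subseteq \MP V_s$ and $[\sigma_s]$ is disjoint from $\MP V_{2,s} \cup \bigcup_{t<s} [\sigma_t]$. This is possible because the latter set is clopen of measure at most $3/4$ and $\MP V_s$ is dense. The classes $\MP Q_s = [\sigma_s] \setminus \MP V_{|\sigma_s|+1}$ are non-empty. Apply Lemma~\ref{lem-hold} with $\MP G_s = \MP V_{2,s}$ to obtain $\MP K$, and note that $\MP K \cap [\sigma_s] = \MP Q_s$. Put
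\[
\MP K^S = \MP K \setminus \bigcup_{s \in S} [\sigma_s] \qquad \text{and} \qquad \MP W^S_i = \MP V_i \setminus \MP K^S.
\]
Then $\MP W^S$ is a nested universal test, and $\LD(\MP W^S) \subseteq \LD(\MP V)$ because $\MP W_i^S \subseteq \MP V_i$. Also, $\MP K^T \setminus \MP K^S = \bigcup_{s \in S \setminus T} \MP Q_s$.

If $S \setminus T$ is finite, then this union is disjoint from some $\MP V_c$. Hence $\MP W^S_{i+c} \subseteq \MP W^T_i$ for all $i$, and $\LD(\MP W^S) \subseteq \LD(\MP W^T)$. If $S \setminus T$ is infinite, let $\MP C_m = [\sigma_m]$ for $m \in S$ and $\MP C_m = \emptyset$ otherwise. Then $\MP C$ is inside $\MP W^S$, but $\MP C_m \nsubseteq \MP W^T_0$ for every $m \in S \setminus T$. So $\LD(\MP W^S) \nsubseteq \LD(\MP W^T)$ by Theorem~\ref{thm-criterion}. That theorem also gives the statement for $\LC$.
\end{proof}

The computable sets modulo finite differences form the countable atomless Boolean algebra, into which every countable partial order embeds. This gives the following.

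\begin{Corollary}\label{cor-nominimal}
Among the classes $\LC(\MP W)$ for universal $\MP W$, ordered by inclusion, none is minimal, and every countable partial order embeds below each of them.\qed
\end{Corollary}

Layerwise computability is at least the same for all optimal tests. Exact layerwise computability is not, as we see by taking $\MP U$ to be optimal in the next result. The first half of its proof is a variant of \cite[Theorem~6.6]{HS}.

\begin{Proposition}\label{prop-exact}
For every universal ML-test $\MP U$, there are an optimal ML-test $\MP V$ and an effectively open set $\MP A$ such that $\chi_{\MP A}$ is exactly $\MP V$-layerwise computable but not exactly $\MP U$-layerwise computable.
\end{Proposition}

\begin{proof}
Let $i$ be least such that $\MP T = 2^\omega \setminus \MP U_i$ is non-empty. Then $\lambda(\MP T) > 0$, and $\rd_{\MP U}$ has the constant value $i$ on $\MP T$. Choose a non-computable left-c.e.\ real $\alpha$ with $0 < \alpha < \lambda(\MP T)$, and let
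\[
\MP A = \{X : \lambda(\{Z \in \MP T : Z \leq_{\mathrm{lex}} X\}) < \alpha\}.
\]
The measure in this definition is upper semicomputable in $X$, so $\MP A$ is effectively open. As $\lambda$ has no atoms, $\lambda(\MP A \cap \MP T) = \alpha$. If $\chi_{\MP A}$ were exactly $\MP U$-layerwise computable, then a single functional would compute it on $\MP T$. Then $\MP A \cap \MP T$ would be a $\Pi^0_1$ class, and $\alpha$ would be right-c.e., a contradiction.

Now let $\MP Y$ be a nested optimal test with $\MP Y_0 = 2^\omega$, and put
\[
\MP V_{2k} = \MP Y_{2k+2} \cup (\MP A \cap \MP Y_{2k}) \qquad \text{and} \qquad \MP V_{2k+1} = \MP Y_{2k+2}.
\]
Then $\MP Y_{n+2} \subseteq \MP V_n \subseteq \MP Y_n$ for all $n$, so $\MP V$ is an optimal ML-test. If $X$ is random and $k$ is least with $X \notin \MP Y_{2k+2}$, then $\rd_{\MP V}(X) = 2k + \chi_{\MP A}(X)$. Thus the parity of $\rd_{\MP V}(X)$ gives $\chi_{\MP A}(X)$.
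\end{proof}

Every function that a single Turing functional computes on $\MLR$ is layerwise computable with respect to all universal tests. By Corollary~\ref{cor-nominimal}, the class of functions with the latter property is not of the form $\LC(\MP W)$. We have not determined this class.

\begin{Question}
Which functions are $\MP W$-layerwise computable for every universal ML-test $\MP W$?
\end{Question}

\end{document}
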